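\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{ques}[theo]{Question}
\newcommand{\CS}{\mathrm{CovSpec}}
\newcommand{\Cut}{\mathrm{CovSpec}_{cut}}
\newcommand{\RCD}{\mathrm{RCD}^*}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp Stability of the Cut-off Covering Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Lipschitz estimate with optimal constants for the $R$ cut-off covering spectrum under pointed Gromov-Hausdorff approximation. It holds on all length spaces, without completeness or local compactness. We determine exactly when this spectrum is continuous with $R$ held fixed, and show that on any given limit space only countably many $R$ are exceptional. This strengthens the convergence theorem of Sormani and Wei and answers their question on local compactness. We also prove their double cover conjecture for limits of manifolds with almost nonnegative Ricci curvature, and show that at small scales a lower Ricci bound leaves at most one element in the $R$ cut-off covering spectrum.
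\end{abstract}

\maketitle

\section{Introduction}

Length spaces which are close in the Gromov-Hausdorff sense may have very different fundamental groups. The sizes of their holes are more robust. Sormani and Wei recorded these sizes in the covering spectrum, and proved that it varies continuously among compact length spaces once $0$ is adjoined \cite{SW3}. Under pointed convergence a hole may escape to infinity or arrive from there. In \cite{SW} they therefore introduced the $R$ cut-off covering spectrum, $\Cut^R(X,x)$, which disregards every loop lying outside the closed ball $\bar B(x,R)$.

Their main result \cite[Theorem 5.7]{SW} concerns complete locally compact length spaces $(X_i,x_i)$ converging to a locally compact space $(X,x)$. It has two halves. Positive finite limits of elements of $\Cut^R(X_i,x_i)$ belong to $\Cut^R(X,x)$; and for any $R'>R$, each element of $\Cut^R(X,x)$ is a limit of elements of $\Cut^{R'}(X_i,x_i)$. The proof extracts convergent subsequences of covering spaces, so it gives no rate, and they ask whether local compactness is needed \cite[Question 5.14]{SW}.

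In this paper we replace the convergence theorem by a sharp inequality. Call two pointed length spaces $(\eta,r)$-close if their balls of radius $r$ can be matched with distortion at most $\eta$ [Definition~\ref{close}]. We prove that if $(X,x)$ and $(Y,y)$ are $(\eta,r)$-close, $\delta\in\Cut^R(X,x)$, and
\begin{equation}\label{intro1}
\delta>2\eta,\qquad r>R+\max\{2\eta,\ \tfrac12\delta+\tfrac34\eta\},
\end{equation}
then
\begin{equation}\label{intro2}
\text{there is }\ \delta'\in\Cut^{R+3\eta/2}(Y,y)\ \text{ with }\ |\delta-\delta'|\le\tfrac32\eta
\end{equation}
[Theorem~\ref{main}]. Nothing else is assumed about the spaces. The threshold $2\eta$ for $\delta$ and both shifts $3\eta/2$ are optimal. The bound on $r$ is optimal whenever $\delta\ge5\eta/2$; we leave this one point undecided in the range $2\eta<\delta<5\eta/2$. Already the case $\eta=0$ improves on \cite{SW}: the spectrum below $D$ is determined by the ball of radius $R+D/2$, in place of $3(R+2D)$ [Corollary~\ref{local}].

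The closest quantitative results we know concern spectra with no cut-off. On compact geodesic spaces the covering spectrum is $3/2$ times the critical spectrum of Plaut and Wilkins \cite{PW}, which records the changes in the fundamental groups of Vietoris-Rips complexes (cf.\ Virk \cite{V}). These complexes are stable \cite{CDO}, and their interleaving already suggests the shift $3\eta/2$ in $\delta$. For compact semilocally simply connected geodesic spaces, M\'emoli and Zhou \cite{MZ} proved a stability theorem for an ultrametric on the fundamental group whose values form the critical spectrum. It bounds the Hausdorff distance between covering spectra, with $0$ adjoined, by $6\,d_{GH}$. We obtain the optimal bound $4\,d_{GH}$ on all length spaces [Corollary~\ref{uncut}]. The constant $4$ first appeared in work of Rodr\'iguez Mart\'in \cite{RM} on isomorphisms of fundamental groups, and his example shows that our threshold is sharp.

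In Section~\ref{background} we review the spectra. In Section~\ref{holonomy} we carry a cover of $X$ over to $Y$ by pulling back its transition cocycle. Like the $\delta$ homotopies of \cite{SW} and the chains of \cite{PW}, this is a discrete method. The sharp constants come from measuring each triangle by its perimeter and choosing its apex carefully. In Section~\ref{stability} we prove (\ref{intro2}) and give the examples.

In Section~\ref{convergence} we turn to pointed convergence. We characterize the pairs $(X,R)$ at which the closure of the spectrum is continuous \emph{with no change of $R$}, and show that for every $X$ all but countably many $R$ qualify [Theorem~\ref{conv}]. Local compactness turns out to be unnecessary in the second half of the theorem of Sormani and Wei. In the first half it is needed for the limit space only [Example~\ref{wedge}].

Section~\ref{curvature} contains applications to Ricci curvature. Sormani proved that a complete noncompact manifold with $\mathrm{Ric}\ge0$ either has the loops to infinity property or is a flat line bundle over a compact soul \cite{So}. The same statement for limit spaces, and its consequence for the cut-off spectrum, are Conjectures 6.9 and 6.10 of \cite{SW}. What was known in the absence of the loops to infinity property is that the universal cover splits, by Sormani and Wei for limit spaces \cite{SW2} and by Mondino and Wei for $\RCD(0,N)$ spaces \cite{MW}. We prove both conjectures for all $\RCD(0,N)$ spaces [Theorem~\ref{double}]. We also show that under any lower Ricci bound $\Cut^R$ has at most one element once $R$ is small compared with the curvature scale and the diameter [Theorem~\ref{one}].

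Statement numbers in \cite{SW} refer to its arXiv version.

\section{Background}\label{background}

Throughout, a length space is a metric space in which the distance between two points is the infimum of the lengths of paths joining them. It is \emph{proper} if closed balls are compact; for length spaces this means complete and locally compact. Balls $B(p,r)$ are open and carry the restricted metric. In a pointed space $(X,x)$ we call $|p|=d(x,p)$ the \emph{height} of $p$. Paths are concatenated from left to right. We say that a loop lies in a normal subgroup of $\pi_1(X,x)$ if its conjugacy class does.

\subsection{The spectra}

For $\delta>0$ and $R\in(0,\infty]$, let $N(\delta,R)=N_X(\delta,R)$ be the normal subgroup of $\pi_1(X,x)$ generated by the loops contained in balls of radius $\delta$ and the loops contained in $X\setminus\bar B(x,R)$. This is the covering group of the $R$ cut-off $\delta$ cover of \cite{SW}. Since loops are compact,
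\begin{equation}\label{union}
N(\delta,R)=\bigcup_{0<\eps<\delta}N(\delta-\eps,R+\eps).
\end{equation}

\begin{defn}[\cite{SW}]
The $R$ cut-off covering spectrum $\Cut^R(X,x)$ is the set of $\delta>0$ such that $N(\delta',R)\ne N(\delta,R)$ for all $\delta'>\delta$. When $R=\infty$ it is the covering spectrum, $\CS(X)$.
\end{defn}

If $R<R'$, then $N(\delta,R)$ is the product of $N(\delta,R')$ with a normal subgroup independent of $\delta$. Hence
\begin{equation}\label{monotone}
\Cut^R(X,x)\subset\Cut^{R'}(X,x).
\end{equation}
We define the cut-off covering spectrum, $\Cut(X)$, as the set of positive limits of nonincreasing sequences in $\bigcup_{R<\infty}\Cut^R(X,x)$. On proper spaces this agrees with the original definition by \cite[Proposition 4.17]{SW}.

The next two lemmas are versions of Lemmas 4.6 and 8.2 of \cite{SW}. We include proofs because our spaces need not be complete or geodesic.

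\begin{lemma}\label{jump}
If $a<b$ and $N(a,R)\ne N(b,R)$, then $\Cut^R(X,x)\cap[a,\infty)$ has a least element, and this element is less than $b$.
\end{lemma}

\begin{proof}
Let $\delta=\sup\{t: N(t,R)=N(a,R)\}$. By (\ref{union}), $N(\delta,R)=N(a,R)$. So $\delta<b$, and $\delta$ is the required element.
\end{proof}

\begin{lemma}\label{length}
Let $H$ be a normal subgroup of $\pi_1(X,x)$ which, for some $\kappa>0$, contains all loops of diameter less than $\kappa$. Then $H$ contains all loops lying in balls of radius $\delta$ if and only if it contains all loops of length less than $2\delta$.
\end{lemma}

\begin{proof}
A loop of length less than $2\delta$ lies in the $\delta$ ball about any of its points. Conversely, a loop in $B(q,\delta)$ lies in $B(q,\delta-\eps)$ for some $\eps\in(0,\kappa/2)$. Divide it into arcs of diameter less than $\eps$, and replace each arc by a path of length less than $\eps$ with the same endpoints. This does not change the loop modulo $H$. Joining $q$ to the division points by paths of length less than $\delta-\eps$ writes the new loop as a product of loops of length less than $2\delta$.
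\end{proof}

\subsection{Pointed approximations}

\begin{defn}\label{close}
Let $\eta\ge0$ and $r\in(0,\infty]$. Pointed length spaces $(X,x)$ and $(Y,y)$ are \emph{$(\eta,r)$-close} if there is a relation $C\subset X\times Y$ containing $(x,y)$, whose projections contain $B(x,r)$ and $B(y,r)$, such that
\begin{equation}
|d(p,p')-d(q,q')|\le\eta\qquad\text{for all }(p,q),(p',q')\in C.
\end{equation}
\end{defn}

In particular, related points have heights differing by at most $\eta$. Pointed Gromov-Hausdorff convergence $(X_i,x_i)\to(X,x)$ means that for all $\eta>0$ and $r<\infty$, the spaces $(X_i,x_i)$ are eventually $(\eta,r)$-close to $(X,x)$. The Gromov-Hausdorff distance $d_{GH}(X,Y)$ is half the infimum of those $\eta$ for which $X$ and $Y$, with some base points, are $(\eta,\infty)$-close (cf.\ \cite[Sections 7.3 and 8.1]{BBI}).

\section{Holonomies}\label{holonomy}

A \emph{holonomy} with values in a group $G$ is a map $h$ from paths to $G$ which satisfies $h(\alpha\beta)=h(\alpha)h(\beta)$, is invariant under homotopies fixing endpoints, and is trivial on all loops of diameter less than some $\kappa>0$. It defines a homomorphism on the fundamental group, and Lemma~\ref{length} applies to the kernel.

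In this section $C$ is a relation showing that $(X,x)$ and $(Y,y)$ are $(\eta,r)$-close, and
\begin{equation}\label{hyp}
\delta>2\eta,\qquad r>R+2\eta,\qquad 2r>2R+\delta+\tfrac32\eta.
\end{equation}
We also allow $R=r=\infty$. In that case every consideration of heights below is to be omitted.

\subsection{The holonomy of the $R$ cut-off $\delta$ cover}

Let $G=\pi_1(X,x)/N_X(\delta,R)$. Choose for each $p\in X$ a path $\sigma_p$ from $x$ to $p$. On each path component $U$ of $X\setminus\bar B(x,R)$, take the $\sigma_p$ to be one fixed path into $U$ followed by paths within $U$. For a path $\alpha$ from $p$ to $p'$ set
\[
h_X(\alpha)=[\sigma_p\,\alpha\,\sigma_{p'}^{-1}]\in G.
\]
This holonomy is trivial on all loops of length less than $2\delta$, and on all \emph{paths} outside $\bar B(x,R)$. When $d(p,p')<\delta$ we may thus define $\omega(p,p')=h_X(\alpha)$, where $\alpha$ is any path from $p$ to $p'$ of length less than $\delta$.

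\begin{lemma}\label{omega}
\begin{itemize}
\item[(i)] If $d(p,p')+d(p',p'')+d(p'',p)<2\delta$, then $\omega(p,p')\omega(p',p'')=\omega(p,p'')$.
\item[(ii)] If $d(p,p')<\delta$ and $|p|+|p'|-d(p,p')>2R$, then $\omega(p,p')=1$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) each side is at most half the perimeter, so all three terms are defined, and nearly shortest paths form a loop of length less than $2\delta$. For (ii), every point on a path of length $L$ from $p$ to $p'$ has height at least $(|p|+|p'|-L)/2$.
\end{proof}

\subsection{Transferring the holonomy}

Write $B=B(y,r)$, and choose $g:B\to X$ with $(g(q),q)\in C$ for all $q\in B$. Fix $\kappa>0$ with $3\kappa<\min\{\delta-2\eta,\ r-R-2\eta\}$. For $q,q'\in Y$ with $d(q,q')<\kappa$ set
\[
\omega_Y(q,q')=\begin{cases}\omega(g(q),g(q'))&\text{if }q,q'\in B,\\ 1&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{omega}(ii),
\begin{equation}\label{high}
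\omega_Y(q,q')=1\quad\text{whenever}\quad|q|+|q'|-d(q,q')>2R+3\eta.
\end{equation}

We claim that $\omega_Y(q,q')\omega_Y(q',q'')=\omega_Y(q,q'')$ whenever the three points are pairwise less than $\kappa$ apart. If they all lie in $B$, their images span a triangle of perimeter less than $3\kappa+3\eta<2\delta$, and Lemma~\ref{omega}(i) applies. Otherwise they all have height greater than $r-\kappa$, and all three terms are trivial by (\ref{high}).

For a path $\beta$ in $Y$, divide $\beta$ into arcs of diameter less than $\kappa$ at points $q_0,\dots,q_k$, and set
\[
h_Y(\beta)=\omega_Y(q_0,q_1)\cdots\omega_Y(q_{k-1},q_k).
\]
By the claim, this product is unchanged when the division is refined, and when the path is moved across one square of a fine grid on a homotopy. So $h_Y$ is a holonomy. By (\ref{high}), applied to a fine enough division,
\begin{equation}\label{outside}
h_Y(\beta)=1\quad\text{for every path $\beta$ outside }\bar B(y,R+\tfrac32\eta).
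\end{equation}

To compute $h_Y$ we cone off a path from a single point of $X$. For $(a,b)\in C$ and $q\in Y$ with $d(b,q)<\delta-\eta$, put
\[
\phi_a(q)=\begin{cases}\omega(a,g(q))&\text{if }q\in B,\\ 1&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{cone}
Let $(a,b)\in C$, and let $\beta$ be a path from $b$ to $m$ of length $s<\delta-\frac32\eta$. If $\beta$ lies in $B$, or if
\begin{equation}\label{apex}
|a|+r-s>2R+2\eta,
\end{equation}
then $\phi_a(b)\,h_Y(\beta)=\phi_a(m)$.
\end{lemma}

\begin{proof}
Divide $\beta$ into arcs of length less than a small $\theta<\kappa$. It suffices to prove $\phi_a(q)\omega_Y(q,q')=\phi_a(q')$ for consecutive division points.

If $q,q'\in B$, the triangle $a,g(q),g(q')$ has perimeter at most $2s+\theta+3\eta$. This is less than $2\delta$ for small $\theta$, so Lemma~\ref{omega}(i) applies.

Otherwise $\omega_Y(q,q')=1$, both points have height greater than $r-\theta$, and (\ref{apex}) holds. If $q\notin B$, then $\phi_a(q)=1$ by definition. If $q\in B$, then for small $\theta$
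\[
|a|+|g(q)|-d(a,g(q))\ge|a|+(r-\theta-\eta)-(s+\eta)>2R,
\]
so $\phi_a(q)=1$ by Lemma~\ref{omega}(ii). In the same way $\phi_a(q')=1$.
\end{proof}

\subsection{The systole of the transferred holonomy}

\begin{prop}\label{trivial}
The holonomy $h_Y$ is trivial on every loop of length less than $2\delta-3\eta$.
\end{prop}

\begin{proof}
Let the loop have length $2s$, where $s<\delta-\frac32\eta$. If it misses $B$, apply (\ref{outside}). If it lies in $B$, let $b$ be any of its points and put $a=g(b)$. In the remaining case it contains points $b\in B$ with $|b|$ arbitrarily close to $r$. By (\ref{hyp}) we have $2r-\eta-s>2R+2\eta$, so we can choose such a point $b$ for which $a=g(b)$ satisfies (\ref{apex}). In either case Lemma~\ref{cone} applies to both halves of the loop, viewed as paths from $b$ to the opposite point. So the two halves have the same holonomy.
\end{proof}

\begin{prop}\label{nontrivial}
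For all sufficiently small $\eps>0$ the following holds. If $h_X(c)\ne1$ for a loop $c$ of length less than $2\delta+\eps$, then $h_Y$ is nontrivial on some loop of length less than $2\delta+3\eta+4\eps$.
\end{prop}

\begin{proof}
Let $\ell=\max\{0,\,2\delta-2(r-R)\}$, with $\ell=0$ if $r=\infty$. By (\ref{hyp}),
\begin{equation}\label{ell}
\ell<\delta-\tfrac32\eta\qquad\text{and}\qquad\ell<2\delta-4\eta.
\end{equation}
We take $\eps$ small compared with the slack in (\ref{hyp}) and (\ref{ell}).

Since $h_X(c)\neq1$, the loop $c$ meets $\bar B(x,R)$, and we start it at a point $a_0$ of that ball. Divide $c$ into arcs of length less than $\eps$, and then discard the division points outside $B(x,r)$. Let $a_0,a_1,\dots,a_k=a_0$ be those that remain. Each arc from $a_i$ to $a_{i+1}$ is of one of two kinds. It is \emph{short} if its length is less than $\eps$. Otherwise it is \emph{high}: both its endpoints have height greater than $r-\eps$. The rest of $c$ joins the two ends of a high arc to $a_0$, so it has length greater than $2(r-\eps-R)$. Thus every arc has length less than $\ell+3\eps<\delta$, and
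\begin{equation}\label{product}
h_X(c)=\omega(a_0,a_1)\cdots\omega(a_{k-1},a_k).
\end{equation}

Choose $b_i$ with $(a_i,b_i)\in C$ and $b_k=b_0$. Join $b_i$ to $b_{i+1}$ by a path $\beta_i$ of length less than $d(a_i,a_{i+1})+\eta+\eps$. We claim that
\begin{equation}\label{edge}
\phi_{a_i}(b_i)\,h_Y(\beta_i)=\omega(a_i,a_{i+1})\,\phi_{a_{i+1}}(b_{i+1}).
\end{equation}
Write $a,a',b,b'$ for $a_i,a_{i+1},b_i,b_{i+1}$, and put $\lambda=d(a,a')<\ell+3\eps$. Let $\beta_i$ have length $2s$ and midpoint $m$. By (\ref{ell}),
\[
s<\tfrac12(\ell+\eta)+2\eps<\delta-\tfrac32\eta.
\]

Suppose the half of $\beta_i$ from $b$ to $m$ leaves $B$. We check that then (\ref{apex}) holds and $\omega(a,a')=1$. If the arc is short, then $s<\frac12\eta+\eps$ and $|a|\ge r-s-\eta>r-\frac32\eta-\eps$. Since $r>R+2\eta$,
\[
|a|+r-s>2r-2\eta-2\eps>2R+2\eta,\qquad |a|+|a'|-\lambda>2r-3\eta-4\eps>2R.
\]
If the arc is high, the last inequality of (\ref{hyp}) gives
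\[
|a|+r-s>2r-\eps-\delta+\tfrac32\eta>2R+2\eta,\qquad|a|+|a'|-\lambda>2r-\ell-5\eps>2R.
\]
In both cases $\omega(a,a')=1$ by Lemma~\ref{omega}(ii). The half from $b'$ to $m$ is treated in the same way.

So Lemma~\ref{cone} applies to both halves, and gives
\[
\phi_a(b)\,h_Y(\beta_i)=\phi_a(m)\,\phi_{a'}(m)^{-1}\,\phi_{a'}(b').
\]
To obtain (\ref{edge}) we need $\phi_a(m)=\omega(a,a')\phi_{a'}(m)$. If $m\notin B$, all three terms are trivial by what we have just checked. If $m\in B$, the triangle $a,a',g(m)$ has perimeter at most
\[
\lambda+2s+2\eta<2\ell+3\eta+7\eps<2\delta,
\]
and Lemma~\ref{omega}(i) applies. This proves (\ref{edge}).

By (\ref{product}) and (\ref{edge}), $h_Y(\beta_0\cdots\beta_{k-1})$ is conjugate to $h_X(c)$ and so is nontrivial. Join $b_0$ to $b_i$ by a path $\tau_i$ of length less than $d(a_0,a_i)+\eta+\eps$, with $\tau_0$ and $\tau_k$ constant. Then $h_Y$ is nontrivial on one of the loops $\tau_i\beta_i\tau_{i+1}^{-1}$. The triangle $a_0,a_i,a_{i+1}$ is inscribed in $c$, so its perimeter is less than $2\delta+\eps$. The loop therefore has length less than $2\delta+3\eta+4\eps$.
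\end{proof}

\section{Stability of the $R$ Cut-off Covering Spectrum}\label{stability}

\subsection{The estimate}

\begin{theo}\label{main}
Let $(X,x)$ and $(Y,y)$ be $(\eta,r)$-close pointed length spaces, and let $\delta\in\Cut^R(X,x)$. If
\[
\delta>2\eta\qquad\text{and}\qquad r>R+\max\{2\eta,\ \tfrac12\delta+\tfrac34\eta\},
\]
then there exists
\[
\delta'\in\Cut^{R+3\eta/2}(Y,y)\qquad\text{with}\qquad|\delta-\delta'|\le\tfrac32\eta.
\]
The same conclusion holds when $\delta>2\eta$ and $R=r=\infty$.
\end{theo}

\begin{proof}
Let $R'=R+\frac32\eta$, and let $h_X$ and $h_Y$ be as in Section~\ref{holonomy}. By (\ref{outside}), Proposition~\ref{trivial} and Lemma~\ref{length}, the kernel of $h_Y$ contains $N_Y(\delta-\frac32\eta,R')$.

Let $\eps>0$ be small. Since $N_X(\delta+\eps/2,R)\ne N_X(\delta,R)$, Lemma~\ref{length} provides a loop $c$ of length less than $2\delta+\eps$ with $h_X(c)\ne1$. By Proposition~\ref{nontrivial}, the kernel of $h_Y$ does not contain $N_Y(\delta+\frac32\eta+2\eps,R')$. By Lemma~\ref{jump}, $\Cut^{R'}(Y,y)$ has a least element $\delta'\ge\delta-\frac32\eta$, and $\delta'<\delta+\frac32\eta+2\eps$. Now let $\eps\to0$.
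\end{proof}

Taking $\eta=0$, we sharpen \cite[Proposition 4.42]{SW}.

\begin{coro}\label{local}
If there is an isometry from $B(x,R+D/2)$ onto $B(y,R+D/2)$ taking $x$ to $y$, then
\[
\Cut^R(X,x)\cap(0,D)=\Cut^R(Y,y)\cap(0,D).
\]
\end{coro}

Taking $R=r=\infty$ and letting $\eta$ decrease to $2d_{GH}(X,Y)$, we obtain an estimate for the ordinary covering spectrum.

\begin{coro}\label{uncut}
For any length spaces $X$ and $Y$,
\[
d_H\big(\CS(X)\cup\{0\},\ \CS(Y)\cup\{0\}\big)\le4\,d_{GH}(X,Y).
\]
Each element of $\CS(X)$ greater than $4\,d_{GH}(X,Y)$ is at distance at most $3\,d_{GH}(X,Y)$ from $\CS(Y)$.
\end{coro}

\subsection{Examples}

We now test the constants one at a time. All the spaces in this subsection are compact. The first two examples also show that the constants $4$ and $3$ in Corollary~\ref{uncut} are optimal.

\begin{example}[The threshold]
Rodr\'iguez Mart\'in \cite[Section 3]{RM} constructed a finite metric tree $Y$ and a correspondence of distortion $\eta=\pi/2$ between $Y$ and the circle $X$ of length $2\pi$. For large $R$ the spectrum of $X$ contains $\delta=\pi=2\eta$, while all the spectra of $Y$ are empty. So the hypothesis $\delta>2\eta$ cannot be weakened, even to $\delta\ge2\eta$.
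\end{example}

\begin{example}[The shift in $\delta$]
Fix $\delta,\eta>0$ and an odd integer $n\ge3$. Let $S$ be a circle of length $2\delta$ with equally spaced points $s_1,\dots,s_n$, and let $\theta=2\delta/n$. Let $\Gamma$ be the complete graph on vertices $p_1,\dots,p_n$, where the edge $p_ip_j$ has length $d(s_i,s_j)+\eta$. Mapping each edge affinely onto the shorter arc from $s_i$ to $s_j$ gives a $1$-Lipschitz map $w:\Gamma\to S$. A simple cycle has at least three edges. So if its image under $w$ has nonzero degree, its length is at least $2\delta+3\eta$.

Form $Y$ by attaching a round hemisphere to $\Gamma$ along each simple cycle of length less than $2\delta+3\eta$. A path crossing a hemisphere can be pushed to the equator without increasing its length, and a loop in a graph decomposes into simple cycles which are no longer than the loop. Hence every loop in $Y$ of length less than $2\delta+3\eta$ is contractible. By Lemma~\ref{length}, no spectrum $\Cut^{R'}(Y,y)$ has an element below $\delta+\frac32\eta$.

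Form $X$ from $Y\sqcup S$ by joining each $p_i$ to $s_i$ with a segment of length $\eta/2$. The route from $p_i$ to $p_j$ through $S$ is no shorter than the edge $p_ip_j$, so $Y$ is isometrically embedded in $X$. Every point of $X$ is within $(\eta+\theta)/2$ of $Y$. Thus $X$ and $Y$, based at $p_1$, are $(\eta+\theta,\infty)$-close.

The map $w$ extends to a retraction of $X$ onto $S$ which collapses the new segments, because the hemispheres were attached along cycles of degree zero. Loops of length less than $2\delta$ have degree zero, while $S$ has length $2\delta$ and degree one. So $\delta\in\Cut^R(X,x)$ for $R\ge\diam X$. Letting $n\to\infty$, we see that the bound on $|\delta-\delta'|$ is optimal for every ratio $\delta/\eta>2$, however much the cut-off radius of $Y$ is enlarged.
\end{example}

For the remaining examples let $P(\rho,\delta)$ be a segment of length $\rho$, based at one end, with a circle of length $2\delta$ attached at the other end. Its $R$ cut-off covering spectrum is $\{\delta\}$ if $R\ge\rho$, and is empty if $R<\rho$.

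\begin{example}[The shift in $R$]
Let $X=P(R,\delta)$ with $\delta>2\eta$. Glue together the two arcs of the circle of length $\eta/2$ which start at the junction. This preserves heights and does not increase distances. It decreases them by at most $\eta$, because a shortest path in the quotient lifts to $X$ with at most one jump, of size at most $\eta$. Now attach a segment of length $\eta$ at the base point, move the base point to its free end, and relate all of this segment to $x$. The result is
\[
Y=P(R+\tfrac32\eta,\ \delta-\tfrac12\eta),
\]
and it is $(\eta,\infty)$-close to $X$. We have $\delta\in\Cut^R(X,x)$, but $\Cut^{R'}(Y,y)$ is empty for every $R'<R+\frac32\eta$.
\end{example}

\begin{example}[The radius $r$]\label{radius}
Let $X=P(R,\delta)$ with $\delta>2\eta\ge0$. Put $t=\frac12\delta+\frac34\eta$ and $m=t-\eta$. Let $Y$ be a tripod with a stem of length $R$, based at its free end, and two legs of length $m$. Match the two stems isometrically. On each side of the circle, relate the point at distance $u\le t$ from the junction to the point at distance $\min\{u,m\}$ along the corresponding leg.

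Only pairs of points on opposite sides need checking. For parameters $u$ and $v$, their distances in $X$ and $Y$ are
\[
d_X=\min\{u+v,\ 2\delta-u-v\},\qquad d_Y=\min\{u,m\}+\min\{v,m\}.
\]
We have $d_Y\le u+v$ and $d_Y\le2m=2\delta-2t+\eta$, so $d_Y\le d_X+\eta$. If $u,v\ge m$, then $d_Y=\delta-\frac12\eta\ge d_X-\eta$. Otherwise $d_Y\ge u+v-\eta\ge d_X-\eta$.

Thus $X$ is $(\eta,\,R+\frac12\delta+\frac34\eta)$-close to a tree, although $\delta\in\Cut^R(X,x)$. So the hypothesis on $r$ in Theorem~\ref{main} is optimal when $\delta\ge\frac52\eta$. The case $\eta=0$ shows that the radius in Corollary~\ref{local} is optimal.
\end{example}

\section{Gromov-Hausdorff Convergence}\label{convergence}

\subsection{Convergence of the $R$ cut-off covering spectrum}

Along a convergent sequence of spaces, elements of the spectrum may tend to $0$ or to $\infty$ \cite[Section 5.1]{SW}. Without local compactness the spectrum also need not be closed in $(0,\infty)$ \cite[Example 2.14]{SW}. We therefore let $\Sigma(X,R)$ be the closure of $\Cut^R(X,x)\cup\{0,\infty\}$ in the compact interval $[0,\infty]$. These sets increase with $R$ by (\ref{monotone}), so they have one-sided limits in the Hausdorff topology:
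\[
\Sigma(X,R-)=\overline{\bigcup_{R'<R}\Sigma(X,R')},\qquad\Sigma(X,R+)=\bigcap_{R'>R}\Sigma(X,R').
\]

\begin{theo}\label{conv}
Let $(X,x)$ be any pointed length space and let $0<R<\infty$.
\begin{itemize}
\item[(i)] If pointed length spaces $(X_i,x_i)$ converge to $(X,x)$, then
\[
\Sigma(X,R-)\subset\liminf_{i}\Sigma(X_i,R)\subset\limsup_{i}\Sigma(X_i,R)\subset\Sigma(X,R+).
\]
\item[(ii)] The sets $\Sigma(X_i,R)$ converge to $\Sigma(X,R)$ in the Hausdorff topology for every such sequence if and only if $\Sigma(X,R-)=\Sigma(X,R+)$.
\item[(iii)] The equality in {\rm(ii)} holds for all but countably many $R$.
\item[(iv)] If $X$ is proper, then $\Sigma(X,R+)=\Cut^R(X,x)\cup\{0,\infty\}$.
\end{itemize}
\end{theo}

Here $\liminf$ and $\limsup$ denote the sets of limits and of subsequential limits of sequences $\delta_i\in\Sigma(X_i,R)$. The first inclusion in (i) gives the second half of \cite[Theorem 5.7]{SW} for arbitrary length spaces. The last inclusion, together with (iv), gives the first half, assuming only that the limit is proper. That assumption cannot be dropped:

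\begin{example}\label{wedge}
Let $X$ be formed by joining the spaces $P(R+1/j,\pi)$, $j\in\mathbb N$, at their base points. It is a complete geodesic space, and $\Cut^R(X,x)$ is empty. If $\lambda<1$, then infinitely many circles of the rescaled space $\lambda X$ meet $\bar B(x,R)$, and $\Cut^R(\lambda X,x)=\{\lambda\pi\}$. As $\lambda$ increases to $1$, the spaces $\lambda X$ converge to $X$ and the element $\pi$ is lost.
\end{example}

For (iv) we use the Arzel\`a-Ascoli argument of \cite[Theorem 4.18]{SW}, letting the parameters vary.

\begin{lemma}\label{circle}
Let $X$ be proper, and suppose $\delta_j\in\Cut^{R_j}(X,x)$, where $\delta_j\to\delta\in(0,\infty)$ and $R_j\to R\in(0,\infty)$. Then there is an isometrically embedded circle $c$ of length $2\delta$ which meets $\bar B(x,R)$ and does not lie in $N(\delta,R)$. In particular $\delta\in\Cut^R(X,x)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{length} there are loops $c_j\notin N(\delta_j,R_j)$ of length less than $2\delta_j+1/j$. They meet $\bar B(x,R_j)$, so a subsequence, parametrized with constant speed, converges uniformly to a loop $c$ of length at most $2\delta$. For large $j$, the loops $c$ and $c_j$ are joined by a ladder of loops of diameter less than $\delta/2$. Hence $c\notin N(\delta_j,R_j)$ for large $j$, and (\ref{union}) gives $c\notin N(\delta,R)$.

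It follows that $c$ meets $\bar B(x,R)$ and has length exactly $2\delta$. If two of its points were joined by a path shorter than both arcs between them, then $c$ would be a product of two loops of length less than $2\delta$. So $c$ is isometrically embedded. Finally, $c\in N(\delta',R)$ for every $\delta'>\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
(i) Let $\delta\in\Cut^{R'}(X,x)$ with $R'<R$. For small $\eta>0$ and large $i$, Theorem~\ref{main} with $r=R+\delta$ gives an element of
\[
\Cut^{R'+3\eta/2}(X_i,x_i)\subset\Cut^R(X_i,x_i)
\]
within $\frac32\eta$ of $\delta$. Since the lower limit is closed and contains $0$ and $\infty$, the first inclusion follows.

Next suppose that $\delta_i\in\Cut^R(X_i,x_i)$ tend to $\delta\in(0,\infty)$ along a subsequence. For small $\eta>0$ and large $i$, Theorem~\ref{main} with $r=R+2\delta$ gives an element of $\Cut^{R+3\eta/2}(X,x)$ within $\frac32\eta$ of $\delta_i$. So $\delta\in\Sigma(X,R')$ for every $R'>R$.

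(ii) Sufficiency follows from (i) and the compactness of $[0,\infty]$. For necessity, note that $\lambda X$ converges to $X$ as $\lambda\to1$, and that $\Sigma(\lambda X,R)=\lambda\,\Sigma(X,R/\lambda)$. These sets tend to $\Sigma(X,R-)$ as $\lambda$ decreases to $1$, and to $\Sigma(X,R+)$ as $\lambda$ increases to $1$.

(iii) Fix a metric on $[0,\infty]$ inducing its topology. For each positive rational $q$, the distance from $q$ to $\Sigma(X,R)$ is a monotone function of $R$, so it has only countably many jumps. If $\Sigma(X,R-)\ne\Sigma(X,R+)$, then one of these functions jumps at $R$.

(iv) This follows from Lemma~\ref{circle}.
\end{proof}

\subsection{Convergence of the cut-off covering spectrum}

Local compactness can also be removed from \cite[Theorem 5.12]{SW}. With Theorem~\ref{conv} and Example~\ref{wedge}, this completes the answer to \cite[Question 5.14]{SW}.

\begin{coro}
If pointed length spaces $(X_i,x_i)$ converge to a length space $(X,x)$, then every element of $\Cut(X)$ is a limit of elements $\delta_i\in\Cut(X_i)$.
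\end{coro}

\begin{proof}
By Theorem~\ref{conv}(i), each element of $\Cut^R(X,x)$ is a limit of elements of $\Cut^{R+1}(X_i,x_i)\subset\Cut(X_i)$. The set of limits of sequences $\delta_i\in\Cut(X_i)$ is closed, so it contains $\Cut(X)$.
\end{proof}

\section{Applications with Curvature Bounds}\label{curvature}

We work with $\RCD(K,N)$ spaces of full support, where $1<N<\infty$. They are proper geodesic spaces. Pointed limits of complete $n$-manifolds with $\mathrm{Ric}\ge-\eps_i\to0$ are $\RCD(0,n)$ spaces. We need only the following facts.
\begin{itemize}
\item[(R1)] A sequence of pointed $\RCD(-\eps_i,N)$ spaces with $\eps_i\to0$ has a subsequence converging to an $\RCD(0,N)$ space \cite{EKS,GMS}. Multiplying the metric by $\lambda$ divides $K$ by $\lambda^2$.
\item[(R2)] An $\RCD(K,N)$ space is semilocally simply connected \cite{W}, and its connected regular covers are $\RCD(K,N)$ spaces (cf.\ \cite{MW}).
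\item[(R3)] An $\RCD(0,N)$ space containing a line is isometric to a product $\R\times W$ in which the line is $\R\times\{w\}$ \cite{G}.
\end{itemize}

\subsection{Counting components in a cover}

Let $\hat X\to X$ be a cover. We define the height of a point of $\hat X$ to be that of its projection, and we call the components of $\{z\in\hat X:|z|>R\}$ \emph{outer components}. A path between two distinct outer components must descend to height $R$. So if $z$ and $z'$ lie in distinct outer components, then
\begin{equation}\label{separate}
d(z,z')\ge|z|+|z'|-2R.
\end{equation}
The next lemma says that three points cannot all be separated in this way.

\begin{lemma}\label{tripod}
There is $\eps_0=\eps_0(N)\in(0,1/10)$ such that if $T>0$ and $KT^2\ge-\eps_0$, then no $\RCD(K,N)$ space contains points $z,z_1,z_2,z_3$ with
\[
d(z,z_j)\le(1+\eps_0)T\ \text{ for all }j,\qquad d(z_j,z_k)\ge(2-\eps_0)T\ \text{ for }j\ne k.
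\]
\end{lemma}

\begin{proof}
Suppose there are counterexamples with $\eps_0=\eps_i\to0$. Rescale them so that $T=\eps_i^{-1/2}$; then $K\ge-\eps_i^2$. Minimizing geodesics $\gamma_j$ from $z$ to $z_j$ have length at least $(1-2\eps_i)T\to\infty$, and for $j\neq k$ they satisfy
\[
s+t\ge d(\gamma_j(s),\gamma_k(t))\ge s+t-3\eps_i^{1/2}.
\]
By (R1) we obtain an $\RCD(0,N)$ space with three rays from one point, any two of which form a line. Split along $\gamma_1\cup\gamma_2$, and let $u$ be the $\R$ coordinate of $\gamma_3(1)$ measured from the common point. The distance from $\gamma_3(1)$ to each of $\gamma_1(s)$ and $\gamma_2(s)$ is $s+1$. Letting $s\to\infty$ gives both $u=1$ and $u=-1$, a contradiction.
\end{proof}

\subsection{Nonnegative Ricci curvature}

A space has the \emph{loops to infinity property} if every loop is freely homotopic to a loop outside any given compact set. The following theorem extends Sormani's double cover theorem \cite{So} and proves Conjectures 6.9 and 6.10 of \cite{SW}. The spectrum in the second conjecture is understood to be the cut-off one, as in the proof of \cite[Theorem 6.6]{SW}.

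\begin{theo}\label{double}
Let $X$ be a noncompact $\RCD(0,N)$ space. Then one of the following holds.
\begin{itemize}
\item[(i)] $X$ has the loops to infinity property, and $\Cut(X)=\emptyset$.
\item[(ii)] There are a compact geodesic space $W$ and a free isometric involution $\sigma$ of $W$ such that $X$ is isometric to
\[
(\R\times W)\big/\big((t,w)\sim(-t,\sigma w)\big).
\]
Thus $X$ has a split double cover and is a flat line bundle over the compact totally geodesic soul $S=W/\sigma$. Moreover $\Cut(X)=\{\delta_0\}$, where $2\delta_0=\min_wd(w,\sigma w)$ is the length of the shortest closed geodesic which lifts open to the double cover.
\end{itemize}
\end{theo}

\begin{proof}
Fix $x\in X$ and a ray $\gamma$ from $x$. For $R>0$, let $U$ be the component of $X\setminus\bar B(x,R)$ containing $\gamma((R,\infty))$, and let $H$ be the image of $\pi_1(U)$ in $\pi_1(X)$. If $H=\pi_1(X)$ for every $R$, then (i) holds. So fix $R$ for which $H$ is a proper subgroup.

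In the universal cover, the outer components over $U$ correspond to the cosets of $H$, and each contains the tail of a lift of $\gamma$. Suppose there were three of them, with lifts $\gamma_1,\gamma_2,\gamma_3$ starting within distance $D$ of $z=\gamma_1(0)$. By (\ref{separate}), the points $z_j=\gamma_j(T)$ would satisfy
\[
d(z,z_j)\le T+D,\qquad d(z_j,z_k)\ge2T-2R.
\]
For large $T$ this contradicts Lemma~\ref{tripod}. Hence $H$ has index two.

Let $\hat X$ be the double cover with group $H$, and let $\tau$ be its deck involution. Over $U$ there are two unbounded outer components $V_1$ and $V_2$, which $\tau$ interchanges. They contain the tails of the two lifts $\gamma_1,\gamma_2$ of $\gamma$. Minimizing geodesics from $\gamma_1(T)$ to $\gamma_2(T)$ cross the compact preimage $A$ of $\bar B(x,R)$, so they subconverge to a line as $T\to\infty$. By (R2) and (R3), $\hat X=\R\times W$.

If $W$ were unbounded, the complement of a large box $[-a,a]\times\bar B(w,a)\supset A$ would be connected and would meet both $V_1$ and $V_2$. This is impossible, so $W$ is compact. The lines in $\hat X$ are therefore exactly the sets $\R\times\{w\}$, and the isometry $\tau$ has the form
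\[
\tau(t,w)=(\pm t+t_0,\ \sigma w)
\]
for an isometry $\sigma$ of $W$. Each of $V_1,V_2$ contains one end of $\R\times W$, so the sign is negative. After a translation, $t_0=0$. As $\tau$ is a free involution, so is $\sigma$. The map $(t,w)\mapsto(0,w)$ descends to a retraction of $X$ onto $S$ which strictly shortens every path that starts in $S$ and leaves it. So $S$ is totally geodesic.

It remains to compute the spectrum. The least length of a loop which lifts open is $\min_zd(z,\tau z)=2\delta_0$. A loop attaining it is a closed geodesic, since it has no shortcuts. Let $R'$ be so large that $S\subset B(x,R')$. Loops outside $\bar B(x,R')$ miss $S$, so they lift closed. They generate $H$ as a normal subgroup, because the slices $\{t\}\times W$ project outside this ball for large $t$. By Lemma~\ref{length}, $N(\delta,R')$ equals $H$ for $\delta\le\delta_0$ and equals $\pi_1(X)$ for $\delta>\delta_0$. So $\Cut^{R'}(X,x)=\{\delta_0\}$ for all large $R'$, and (\ref{monotone}) finishes the proof.
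\end{proof}

\subsection{Almost nonnegative Ricci curvature}

Sormani and Wei proposed their conjectures in order to find small souls in spaces with $\mathrm{Ric}\ge-1$ \cite[Conjecture 6.11 and Theorem 6.12]{SW}. Here is a precise statement of that kind.

\begin{coro}\label{soul}
Given $N$, $0<a<b$, $\eta>0$ and $r<\infty$, there is $\eps>0$ with the following property. Let $X$ be an $\RCD(-\eps,N)$ space with $\diam X\ge1/\eps$, and let $\delta\in\Cut^1(X,x)\cap[a,b]$. Then $(X,x)$ is $(\eta,r)$-close to a pointed flat line bundle as in Theorem~\ref{double}{\rm(ii)} for which $|\delta-\delta_0|<\eta$.
\end{coro}

\begin{proof}
A sequence of counterexamples with $\eps\to0$ subconverges to a noncompact $\RCD(0,N)$ space, and we may assume that the elements $\delta$ converge. By Theorem~\ref{conv}(i) and (iv), their limit lies in the cut-off covering spectrum of the limit space. Theorem~\ref{double} now gives a contradiction.
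\end{proof}

A limiting argument of this kind cannot separate nearby elements of the spectrum, and it sees nothing outside a window $[a,b]$. Working directly in the cover removes both limitations.

\begin{theo}\label{one}
There is $\eps=\eps(N)>0$ such that if $X$ is an $\RCD(K,N)$ space and $R>0$ satisfies
\[
KR^2\ge-\eps\qquad\text{and}\qquad\diam X\ge R/\eps,
\]
then $\Cut^R(X,x)$ has at most one element, for every $x\in X$.
\end{theo}

Some diameter hypothesis is needed, as a flat rectangular torus with unequal sides and diameter at most $R$ shows. The flat M\"obius band shows that one element can occur.

\begin{proof}
Take $\eps=\eps_0(\eps_0/8)^6$, with $\eps_0$ from Lemma~\ref{tripod}. Suppose that $\delta_1<\delta_2$ both lie in the spectrum. Let $(\hat X,\hat x)$ be the cover with covering group $N(\delta_1,R)$, and let $G$ be its deck group. Loops outside $\bar B(x,R)$ lift closed, so $G$ acts freely on the set of outer components.

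By Lemma~\ref{circle} there are isometrically embedded circles $c_j:[0,2\delta_j]\to X$ with $|c_j(0)|\le R$ and $c_j\notin N(\delta_j,R)$. Lift $c_j$ to a path $\hat c_j$ starting within distance $R$ of $\hat x$, and define $g_j\in G$ by $\hat c_j(2\delta_j)=g_j\hat c_j(0)$. Then $d(\hat x,g_j\hat x)\le2\delta_j+2R$. Since $c_1$ lies in $N(\delta_2,R)$ and $c_2$ does not,
\begin{equation}\label{independent}
g_1\ne1\qquad\text{and}\qquad g_2\notin\langle g_1\rangle.
\end{equation}

For $T=(8/\eps_0)^kR$ with $k=1,2,3$, the three intervals $(\eps_0T/4,\,T)$ are disjoint. Choose $T$ so that its interval contains neither $\delta_1$ nor $\delta_2$. By the choice of $\eps$,
\[
KT^2\ge-\eps_0,\qquad\diam X>2T,\qquad R\le\eps_0T/8.
\]
Call an outer component \emph{visible} if it contains a point $z$ with $|z|\ge T-R$ and $d(\hat x,z)\le(1+\eps_0)T$. By (\ref{separate}), such points in distinct components are at least $2T-4R\ge(2-\eps_0)T$ apart. So by (R2) and Lemma~\ref{tripod}, at most two components are visible. Call a component \emph{near} if it contains such a point with $d(\hat x,z)\le T+R$. Near components are visible.

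If $\delta_j\le\eps_0T/4$, then $d(\hat x,g_j\hat x)\le\frac34\eps_0T$, so $g_j$ maps each near component to a visible one.

If $\delta_j\ge T$, then on $[T,2\delta_j-T]$ the circle $c_j$ stays at distance at least $T$ from $c_j(0)$, and hence at height at least $T-R>R$. So $\hat c_j([T,2\delta_j-T])$ lies in a single outer component $V_j$. The points $\hat c_j(T)$ and $g_j^{-1}\hat c_j(2\delta_j-T)$ show that $V_j$ and $g_j^{-1}V_j$ are both near.

There are now three cases, and in each we use (\ref{independent}) and the freeness of the action.

If $\delta_2\le\eps_0T/4$, lift a minimizing geodesic of length $T$ issuing from $x$, starting the lift at $\hat x$. It ends in a near component $V$. Then $V$, $g_1V$ and $g_2V$ are three distinct visible components, which is impossible.

If $\delta_1\le\eps_0T/4$ and $\delta_2\ge T$, then $V_2$, $g_2^{-1}V_2$ and $g_1V_2$ are three distinct visible components, which is again impossible.

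If $\delta_1\ge T$, then the two-element sets $\{V_1,g_1^{-1}V_1\}$ and $\{V_2,g_2^{-1}V_2\}$ must coincide. This forces $g_2=g_1^{\pm1}$, contradicting (\ref{independent}).
\end{proof}

\subsection{Further directions}

The constant $\eps(N)$ in Theorem~\ref{one} comes from compactness, and an effective version of Lemma~\ref{tripod} would make it explicit. In Theorem~\ref{main}, Example~\ref{radius} shows that $r>R+\frac12\delta+\frac34\eta$ is always necessary. We have proved that it is sufficient only for $\delta\ge\frac52\eta$.

\begin{ques}
Is the additional hypothesis $r>R+2\eta$ needed in Theorem~\ref{main} when $2\eta<\delta<\frac52\eta$?
\end{ques}

\begin{thebibliography}{GMS}

\bibitem[BBI]{BBI} D. Burago, Y. Burago and S. Ivanov, \emph{A course in metric geometry}, Graduate Studies in Mathematics 33, Amer. Math. Soc., 2001.

\bibitem[CDO]{CDO} F. Chazal, V. de Silva and S. Oudot, \emph{Persistence stability for geometric complexes}, Geom. Dedicata 173 (2014), 193--214.

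\bibitem[EKS]{EKS} M. Erbar, K. Kuwada and K.-T. Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. 201 (2015), 993--1071.

\bibitem[G]{G} N. Gigli, \emph{The splitting theorem in non-smooth context}, arXiv:1302.5555.

\bibitem[GMS]{GMS} N. Gigli, A. Mondino and G. Savar\'e, \emph{Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. London Math. Soc. 111 (2015), 1071--1129.

\bibitem[MZ]{MZ} F. M\'emoli and L. Zhou, \emph{Persistent homotopy groups of metric spaces}, arXiv:1912.12399.

\bibitem[MW]{MW} A. Mondino and G. Wei, \emph{On the universal cover and the fundamental group of an $RCD^*(K,N)$-space}, J. Reine Angew. Math. 753 (2019), 211--237.

\bibitem[PW]{PW} C. Plaut and J. Wilkins, \emph{Discrete homotopies and the fundamental group}, Adv. Math. 232 (2013), 271--294.

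\bibitem[RM]{RM} S. Rodr\'iguez Mart\'in, \emph{Gromov-Hausdorff distances from simply connected geodesic spaces to the circle}, arXiv:2404.05153.

\bibitem[So]{So} C. Sormani, \emph{On loops representing elements of the fundamental group of a complete manifold with nonnegative Ricci curvature}, Indiana Univ. Math. J. 50 (2001), 1867--1883.

\bibitem[SW]{SW} C. Sormani and G. Wei, \emph{The cut-off covering spectrum}, Trans. Amer. Math. Soc. 362 (2010), 2339--2391; arXiv:0705.3822.

\bibitem[SW2]{SW2} C. Sormani and G. Wei, \emph{Universal covers for Hausdorff limits of noncompact spaces}, Trans. Amer. Math. Soc. 356 (2004), 1233--1270.

\bibitem[SW3]{SW3} C. Sormani and G. Wei, \emph{The covering spectrum of a compact length space}, J. Differential Geom. 67 (2004), 35--77.

\bibitem[V]{V} \v Z. Virk, \emph{1-dimensional intrinsic persistence of geodesic spaces}, J. Topol. Anal. 12 (2020), 169--207.

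\bibitem[W]{W} J. Wang, \emph{$RCD^*(K,N)$ spaces are semi-locally simply connected}, J. Reine Angew. Math. 806 (2024), 1--7.

\end{thebibliography}

\end{document}
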